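# A short proof that randomly weighted multiplicative Voronoi diagrams can be computed in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Held and de Lorenzo showed that the multiplicatively weighted Voronoi diagram of $n$ points with random weights can be computed in expected time $O(n\log^4 n)$ and expected space $O(n\log^3 n)$. We give a short proof of the stronger bounds $O(n\log^2 n)$ and $O(n\log n)$. It rests on one observation: if a site is not the nearest at some point, then the heaviest site that beats it there is its Delaunay neighbour among the two of them and the sites heavier than both. The rest is textbook convex hull computation. The proof also improves the bound on the expected complexity of the diagram from $O(n\log^2 n)$ to $O(n\log n)$.

## 1. Introduction

Let $s_1,\dots,s_n$ be distinct points in the plane, called *sites*, with weights $w_1,\dots,w_n>0$. Put

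$$f_a(x)=\frac{|x-s_a|}{w_a},\qquad V_a=\{x\in\mathbb R^2: f_a(x)\le f_b(x)\text{ for all }b\}.$$

The *multiplicatively weighted Voronoi diagram* is the union of the boundaries of the *regions* $V_a$. Two regions meet only on their *bisector* $\{f_a=f_b\}$, which is a circle or a line. A *vertex* is a point that lies in at least three regions. The vertices cut the diagram into *edges*, and the components of its complement are the *faces*. The *complexity* is the total number of vertices, edges and faces.

We call the weights *random* if they are drawn independently from one arbitrary distribution, or if a fixed list of weights is assigned by a uniformly random permutation. The locations are always arbitrary.

### Previous results

Aurenhammer and Edelsbrunner [1] showed that the worst-case complexity is $\Theta(n^2)$ and gave an $O(n^2)$-time algorithm.

For random weights, Har-Peled and Raichel [8] bounded the expected complexity by $O(n\log^2 n)$ and sketched an algorithm with expected time $O(n\log^3 n)$. To my knowledge these are the best previous bounds. Fan and Raichel [7] obtained linear expected complexity in two special cases: weights sampled from a set of constant size, and locations sampled from a square.

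Held and de Lorenzo [9] gave an algorithm that is easier to implement. Their main theorem bounds its expected time by $O(n\log^4 n)$ and its expected space by $O(n\log^3 n)$. For arbitrary weights they obtain time $O(n^2\log n)$ and space $O(n^2)$.

Both near-linear algorithms overlay the $n$ cells that arise in an incremental construction of the unweighted Voronoi diagram. Both analyses need a bound on the size of this overlay, due to Kaplan, Ramos and Sharir [10]. Both also need a tail bound showing that all points of the plane simultaneously have $O(\log n)$ candidate sites. Then [8] applies the algorithm of [1] within the pieces of the overlay. In [9], a wavefront is simulated instead, with three event types, six configurations of arc events, and a charging argument for reactivated vertices.

### What is new

**Theorem.** *For any $n$ distinct sites with random weights, the diagram has expected complexity $O(n\log n)$. It can be computed in expected time $O(n\log^2 n)$ and expected space $O(n\log n)$. For arbitrary weights it can be computed in time $O(n^2\log n)$ and space $O(n^2)$.*

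Equal weights and degenerate positions are allowed. The model is the real RAM with square roots, and the output is a doubly connected edge list.

The proof uses no overlay, tail bound or kinetic data structure. Its new ingredient is Lemma 1, which selects pairs of sites instead of subdividing the plane. The resulting algorithm has two steps.

1. Lift the sites to a paraboloid and build their convex hull incrementally, heaviest first. Join each site to the later sites that see one of the facets it creates.
2. Compute each region using only the sites joined to it.

Treating the weight order as a random insertion order is an idea from [8]. Step 1 is the hull algorithm of Clarkson and Shor [5], and we include its backwards analysis [12] in full. Step 2 represents a region by a convex polyhedron, as in [1] and [4].

Besides Euler's formula, we use three standard routines. None involves weights or randomness.

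- **Halfspace intersection** [11]. The intersection of $d$ halfspaces in $\mathbb R^3$ has $O(d)$ faces and can be computed in time $O(d\log d)$ and space $O(d)$.
- **Plane sweep** [2], [3, Ch. 2]. A planar subdivision of complexity $N$ with straight or circular edges can be assembled from its unordered arcs in time $O(N\log N)$ and space $O(N)$.
- **Symbolic perturbation** [6]. An algorithm that reads its input only through signs of nonzero constant-size polynomials can be run on an infinitesimal generic perturbation of the input, with constant-factor overhead.

## 2. The pairs that matter

Number the sites so that $w_1\ge w_2\ge\dots\ge w_n$, breaking ties uniformly at random. For random weights, symmetry makes this a uniformly random ordering of the sites. This is the only property of the randomness that we use.

**Definition.** For $i<j$, the sites $s_i$ and $s_j$ are *linked* if some circle through both has $s_1,\dots,s_{i-1}$ strictly outside.

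**Lemma 1.** *If $x\notin V_a$, then $f_b(x)<f_a(x)$ for some site $s_b$ linked to $s_a$.*

*Proof.* Let $b$ be the least index with $f_b(x)<f_a(x)$. Every $h<\min(a,b)$ satisfies $f_h(x)\ge f_a(x)>f_b(x)$ and $w_h\ge\max(w_a,w_b)$. Hence

$$|x-s_h|\ge|x-s_a|\qquad\text{and}\qquad |x-s_h|>|x-s_b|.$$

Let $D$ be the smallest closed disk centred at $x$ that contains $s_a$ and $s_b$. One of these two sites, $u$, is on its boundary. Shrink $D$ by a homothety about $u$ until the other is on the boundary too, and call the result $D'$.

If $s_b\in\partial D$, then each $s_h$ is already outside $D$. Otherwise the shrinking is proper, so $D'\subseteq\operatorname{int}D\cup\{u\}$, and this set contains no $s_h$. In both cases the circle $\partial D'$ links $s_a$ and $s_b$. ∎

**Why there are few links.** Fix $i<j$ and condition on the set $T=\{s_1,\dots,s_i,s_j\}$. Then $\{s_i,s_j\}$ is a uniformly random pair in $T$. It is linked exactly when it is an edge of the Delaunay graph of $T$, which is planar. Therefore

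$$\Pr[s_i,s_j\text{ are linked}]\le \frac{3(i+1)}{\binom{i+1}{2}}=\frac 6i ,$$

and the expected number of links is at most $6n(1+\ln n)$. The next lemma is an algorithmic version of this count and is proved independently of it.

## 3. Finding the links

Write $\hat x=(x,|x|^2)$ for the lift of $x\in\mathbb R^2$ to the paraboloid $\Pi=\{(x,z):z=|x|^2\}$. A circle lifts to the intersection of $\Pi$ with a plane, and the points outside the circle lift strictly above that plane.

**Lemma 2.** *For random weights, a graph $G$ on the sites that contains every link can be computed in expected time $O(n\log n)$. In particular, its expected number of edges is $O(n\log n)$.*

*Proof.* Links are defined by strict inequalities, so they survive every sufficiently small perturbation of the sites. For this lemma only, we therefore perturb the sites symbolically, independently of the weights, so that no four lifted sites are coplanar.

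For $i\ge4$, let $P_i$ be the convex hull of $\hat s_1,\dots,\hat s_i$. All these points are vertices, so $P_i$ has $2i-4$ triangular facets. A site *sees* a facet if the plane of the facet strictly separates the lifted site from the interior of the hull.

*Algorithm* (see [3, Ch. 11]). Join $s_1,\dots,s_4$ in $G$ to all other sites, and build $P_4$. Each facet keeps a list of the uninserted sites that see it, and each site keeps pointers to its list entries. For $i=5,\dots,n$, do the following.

- Delete the facets that $s_i$ sees. For each edge $e$ between a deleted facet and a surviving one, create the facet spanned by $e$ and $\hat s_i$.
- Compute the list of this new facet by scanning the lists of the two old facets at $e$, skipping repeats. This suffices: the new plane supports $P_{i-1}$ along $e$, so a site that sees the new facet sees one of the two old ones.
- Join $s_i$ in $G$ to every site in the lists of the new facets.

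*Every link is found.* Let $s_i$ and $s_j$ be linked, with $5\le i<j$. Their circle lifts to a plane through $\hat s_i$ and $\hat s_j$ that has $\hat s_1,\dots,\hat s_{i-1}$ strictly above it. The cone with apex $\hat s_i$ spanned by $P_i$ meets this plane only in its apex, so it does not contain $\hat s_j$. This cone is the intersection of the inner halfspaces of the facets at $\hat s_i$, which are the new facets. Hence $s_j$ sees a new facet.

*Running time.* Each list is scanned at most three times in one step. Charge the work on a deleted list to the creation of its entries. Step $i$ creates two more facets than it deletes, so the hull update can be charged to the list entries of $s_i$.

The remaining work in step $i$ is $O(\sum_{j>i}X_{ij})$. Here $X_{ij}$ counts the facets of $P_i$ that are seen by $s_j$ and that either contain $\hat s_i$ or share an edge with a facet containing $\hat s_i$. Let $Y_{ij}$ count all facets of $P_i$ seen by $s_j$.

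Condition on the set $\{s_1,\dots,s_i\}$ and on $s_j$. This fixes $P_i$ and $Y_{ij}$, while $s_i$ is uniform among $i$ sites. A facet is counted in $X_{ij}$ for at most six choices of $s_i$: its own three vertices, and one further vertex of each adjacent facet. Thus

$$\mathbb E X_{ij}\le \frac6i\,\mathbb E Y_{ij}.$$

Now condition instead on the set $T=\{s_1,\dots,s_i,s_j\}$. Inserting $\hat s_j$ into $P_i$ would delete $Y_{ij}$ facets and create $Y_{ij}+2$. So $Y_{ij}+2$ is the degree of $\hat s_j$ in the hull of the lifted set $T$. Since $s_j$ is uniform in $T$ and the average degree is less than $6$, we get $\mathbb E Y_{ij}<4$.

Including the initial sort, the expected time is

$$O\Big(n\log n+\sum_{i<j}\frac{24}{i}\Big)=O(n\log n).\qquad ∎$$

## 4. From the links to the diagram

**Lemma 3.** *Let the weights be arbitrary, and let $G$ be a graph with $m$ edges that contains every link. Then the diagram has complexity $O(m)$. Given $G$, it can be computed in time $O(m\log n)$ and space $O(m)$.*

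*Proof.* We have $f_a(x)^2=\ell_a(\hat x)$ for the affine function

$$\ell_a(x,z)=\frac{z-2\,s_a\cdot x+|s_a|^2}{w_a^2}.$$

Let $d_a$ be the degree of $s_a$ in $G$. It is positive, since $s_1$ is linked to every other site. Let $Q_a\subset\mathbb R^3$ be the intersection of the halfspaces $\{\ell_a\le\ell_b\}$ over the $d_a$ neighbours $s_b$ of $s_a$. It contains $\hat s_a$ in its interior. By Lemma 1,

$$V_a=\{x:\hat x\in Q_a\}.$$

*One region.* Compute $Q_a$. Each of its $O(d_a)$ edges meets $\Pi$ at most twice. Call the projections of these intersection points the *corners* of $V_a$.

The plane of a facet of $Q_a$ meets $\Pi$ in a lifted bisector. Sort the corners belonging to the facet along this bisector. They cut it into open arcs, where the whole bisector counts as one arc if there are no corners. Each arc lifts either into the relative interior of the facet or entirely outside the facet. One point-in-convex-polygon test, by binary search, decides which. Keep the arcs of the first kind.

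The kept arcs and the corners make up $\partial V_a$. There are $O(d_a)$ of them, found in time $O(d_a\log n)$. Summing over $a$ gives $O(m)$ arcs and corners in time $O(m\log n)$.

*Assembly.* Suppose $x\in V_a$ is not a corner of $V_a$. Then, near $x$, the region $V_a$ contains one whole side of a circle or line through $x$. Regions have disjoint interiors, so for a given $x$ this happens for at most two indices $a$.

Consequently, even for degenerate input, every vertex of the diagram is a corner of some region and lies on at most two of the open arcs. So there are $O(m)$ vertices, and they cut the arcs into $O(m)$ edges. By Euler's formula there are $O(m)$ faces. Arcs on different bisectors meet only at vertices. A plane sweep, which identifies the two copies of each edge, therefore assembles the diagram in time $O(m\log n)$ and space $O(m)$. ∎

**Proof of the Theorem.** For random weights, apply Lemma 3 to the graph of Lemma 2. All bounds in Lemma 3 are linear in $m$, and $\mathbb E\,m=O(n\log n)$. For arbitrary weights, apply Lemma 3 to the complete graph. ∎

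## 5. Remarks

**The wavefront algorithm.** Our algorithm needs no wavefront, but links also speed up the algorithm of [9]. Suppose that no four sites are cocircular. A collision event of [9] between $s_a$ and $s_b$ occurs at a point $x$ with $f_h(x)\ge f_a(x)=f_b(x)$ for all $h<\min(a,b)$. The shrinking in Lemma 1 gives a circle through $s_a$ and $s_b$ with no such $s_h$ inside. At most one $s_h$ lies on this circle, and a slight move of the centre along the perpendicular bisector of $s_as_b$ puts it outside. Thus only linked pairs collide, and $G$ can replace the overlay. The event analysis of [9] then gives expected time $O(n\log^2 n)$ for their algorithm as well. This remark is the only place where we use their lemmas.

**What remains open.** I do not know whether the expected complexity is $O(n)$ for all locations and all weight distributions.
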